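\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Optimal multigrid preconditioners for multidimensional space-fractional diffusion equations with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Implicit finite difference schemes for two-sided space-fractional diffusion equations (FDEs) lead to dense nonsymmetric linear systems. Published optimality results for these systems require diffusion coefficients that are constant, specially structured or regular. We consider Crank--Nicolson schemes based on Gr\"unwald formulas, in any dimension and on any convex domain. We assume only that the coefficients are bounded and that the scheme is monotone and uniformly elliptic. The coefficients may jump at every grid point, and their contrast need not be small.

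We prove that one diagonal scaling, obtained from the transposed equation, makes geometric multigrid optimal. With this scaling in the restriction, the additive multilevel preconditioner costs $\mathcal O(N)$ operations. It confines the field of values, in an explicit inner product, to a fixed compact subset of the right half-plane. GMRES and the damped V-cycle then converge at rates independent of the mesh sizes, their ratios and the time step. The scaling is computed by the preconditioner itself in $\mathcal O(N\log^3N)$ operations. The analysis rests on an entropy estimate for the scaling and on a weighted Poincar\'e inequality.
\end{abstract}

\noindent\textbf{Keywords:} fractional diffusion equations; CN-WSGD scheme; discontinuous coefficients; invariant measure; multigrid methods

\section{Introduction}

Space-fractional diffusion equations (FDEs) model transport in which long jumps matter, for instance in heterogeneous porous media. In the usual multidimensional model, a left and a right Riemann--Liouville derivative act along each axis, and each has its own diffusion coefficient. Two standard discretizations are the shifted Gr\"unwald formula \cite{MT} and the second order weighted and shifted Gr\"unwald difference (WSGD) formula \cite{TZD}. The latter, combined with Crank--Nicolson time stepping, is called the CN-WSGD scheme.

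The resulting matrices are sums of diagonal times multilevel Toeplitz matrices, so a matrix-vector product costs $\mathcal O(N\log N)$ operations \cite{WWS}. The question is whether one can also bound the number of iterations independently of the discretization parameters. A solver with this property is called optimal. In one dimension, circulant preconditioners, two-grid methods and symbol-based preconditioners were analysed in \cite{LS,PS,DMS}.

In two dimensions, Moghaderi, Dehghan, Donatelli and Mazza \cite{MDDM} computed the symbol of the CN-WSGD matrices and developed a two-grid analysis for symmetric constant coefficients. They indicated an extension to bounded positive coefficients, supported the V-cycle by experiments, and proposed dimensions three and four as a next step. They also observed that Galerkin coarse matrices are too expensive when the coefficients vary. Anisotropic problems were studied in \cite{DKMT}, and a level-by-level analysis of the one-dimensional Riesz case was given in \cite{ADMST}. Optimal sine transform preconditioners are known for constant coefficients \cite{HLNS,LH}. For variable coefficients, the Toeplitz preconditioner of \cite{LNS} needs a special structure such as separability. The closest result to ours is that of Lin and Ng \cite{LN}, which covers Riesz derivatives whose coefficients are Lipschitz continuous in the direction of differentiation. Uniform multilevel methods are also available for the integral fractional Laplacian \cite{BNWX,FHMP}, which is symmetric and variational.

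The difficulty with discontinuous coefficients is that the equation is in nondivergence form. The commutators of the diagonal and Toeplitz factors are no longer of lower order, and there is no obvious energy norm.

In this paper we obtain optimality without any regularity of the coefficients. The dimension and the convex domain are arbitrary, and the orders may differ between the axes. For CN-WSGD with orders in $[(\sqrt{17}-1)/2,2)$, it suffices that the coefficients lie between two positive constants. For smaller orders we also bound the ratio of the left and right coefficients; Section~\ref{sec:ex} shows that otherwise the matrix can be singular. The only new ingredient of the algorithm is a positive weight $\mu$ that satisfies an inequality for the transposed operator. We prove the following.
\begin{enumerate}
\item[1)] The additive multilevel preconditioner of Bramble, Pasciak and Xu \cite{BPX}, weighted by $\mu$, is optimal (Theorem~\ref{th:main} and Corollary~\ref{cor:gmres}). It needs no coarse matrices.
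\item[2)] The corresponding damped V-cycle contracts uniformly (Theorem~\ref{th:V}).
\item[3)] A suitable $\mu$ can be computed in $\mathcal O(N\log^3N)$ operations (Theorem~\ref{th:setup}).
\end{enumerate}

Multiplying an equation by an adjoint solution is a known device in homogenization \cite{AL} and in finite element methods \cite{LLM}. It also underlies the randomized solvers for directed Laplacians \cite{CKPPSV,CKKPPRS}, whose cost is nearly linear in the number of nonzero entries. Our setup phase borrows the decreasing sequence of shifts from \cite{CKPPSV,AJSS}. By itself the device gives only a positive quadratic form, and the work here is to relate that form to the geometry of the grid.

For second order operators, adjoint solutions are doubling \cite{Bauman} and are Muckenhoupt weights \cite{FS}. The second fact comes from the Aleksandrov--Bakelman--Pucci estimate, whose integral form fails for general nonlocal kernels \cite{JX,Foondun}. We replace it by an entropy estimate that uses the diagonal times Toeplitz structure. The idea of controlling a measure through the oscillation of its polar is inspired by \cite{FKP,DPR}. The final step shifts the smoothness index slightly, in the spirit of \cite{KMS}. The proofs below do not depend on results from these papers.

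Section~\ref{sec:set} describes the scheme and the assumptions. Section~\ref{sec:weight} studies the weight, and Section~\ref{sec:mg} defines and analyses the multigrid methods. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} lists what remains open.

\section{Problem setting: the CN-WSGD scheme for $d$-dimensional space-FDEs}\label{sec:set}

Let $G\subset\mathbb R^d$ be bounded and convex, and let $\alpha_1,\dots,\alpha_d\in(1,2)$. We consider
\[
\frac{\partial u}{\partial t}=\sum_{i=1}^d\Big(a_{i,+}\frac{\partial^{\alpha_i}u}{\partial_+x_i^{\alpha_i}}+a_{i,-}\frac{\partial^{\alpha_i}u}{\partial_-x_i^{\alpha_i}}\Big)+f\quad\text{in }G\times(0,T],\qquad u=0\ \text{ outside }G,
\]
with given initial data and with left $(+)$ and right $(-)$ Riemann--Liouville derivatives. We identify the grid of mesh sizes $h_1,\dots,h_d$ with $\Z^d$, and write $\Omega\subset\Z^d$ for the grid points in $G$. Put
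\[
\rho_i=h_i^{-\alpha_i},\qquad \sigma=2/\Delta t .
\]
The WSGD weights are defined by
\begin{equation}\label{eq:w}
\sum_{k\ge0}w_k^{(\alpha)}z^k=\Big(\frac\alpha2+\frac{2-\alpha}2z\Big)(1-z)^\alpha ,
\end{equation}
and $w_k^{(\alpha)}=0$ for $k<0$. They sum to zero. Hence, with $\kappa_i(j)=w^{(\alpha_i)}_{1-j}$, the discrete fractional derivatives are $-\rho_iT_{i,\pm}$, where
\[
(T_{i,\pm}u)(x)=\sum_{j\ne0}\kappa_i(\pm j)\big(u(x)-u(x+je_i)\big).
\]
At a fixed time level, set $A=\sum_{i,\pm}\rho_ia_{i,\pm}T_{i,\pm}$. Thus
\[
(Au)(x)=\sum_{i}\rho_i\sum_{j\ne0}K_i(x,j)\big(u(x)-u(x+je_i)\big),\qquad
K_i(x,j)=a_{i,+}(x)\kappa_i(j)+a_{i,-}(x)\kappa_i(-j).
\]
Each Crank--Nicolson step requires the solution of
\begin{equation}\label{eq:sys}
\M u=\mathbf b,\qquad \M u=(\sigma+A)u\big|_\Omega ,
\end{equation}
where $u$ is extended by zero. For a rectangle, $\M$ is $\rho_1$ times the matrix studied in \cite{MDDM}.

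We use only the following assumptions, for some $\Lambda\ge1$ and all $i$, $x$ and $j\ne0$:
\begin{description}
\item[H1] $|\kappa_i(j)|\le\Lambda|j|^{-1-\alpha_i}$ and $\sum_{j\ne0}j\kappa_i(j)=0$;
\item[H2] $0\le a_{i,\pm}(x)\le\Lambda$ and $K_i(x,j)\ge\Lambda^{-1}|j|^{-1-\alpha_i}$.
\end{description}
Nothing relates the values of the coefficients at different points.

\begin{pro}\label{pro:H}
Let $\lambda^{-1}\le a_{i,\pm}\le\lambda$ and $\alpha_*=(\sqrt{17}-1)/2$. Suppose that for some $\eta>0$ and every $i$ with $\alpha_i<\alpha_*$,
\begin{equation}\label{eq:ratio}
\min\Big\{\frac{a_{i,+}}{a_{i,-}},\frac{a_{i,-}}{a_{i,+}}\Big\}\ge\frac{4-\alpha_i-\alpha_i^2}2+\eta .
\end{equation}
Then the WSGD formula satisfies H1 and H2, with $\Lambda$ depending only on $\lambda$, $\eta$ and the orders. For the shifted Gr\"unwald formula the same holds without \eqref{eq:ratio}.
\end{pro}
\begin{proof}
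Let $(1-z)^\alpha=\sum g_kz^k$. For $k\ge2$, the coefficient $g_k$ is positive and comparable to $k^{-1-\alpha}$. Hence so is $w_k$ for $k\ge3$. Since $\alpha>1$, the function \eqref{eq:w} and its derivative vanish at $z=1$, so $\sum(1-k)w_k=0$. This gives H1, and H2 for $|j|\ge2$.

Next, $K_i(x,\pm1)=a_{i,\pm}w_0+a_{i,\mp}w_2$, with $w_0=\alpha/2$ and $w_2=\alpha(\alpha^2+\alpha-4)/4$. This is bounded below when $\alpha\ge\alpha_*$, because then $w_2\ge0$. Otherwise it is bounded below by \eqref{eq:ratio}. The shifted Gr\"unwald formula has $g_k$ in place of $w_k$, and $g_0,g_2>0$.
\end{proof}

The fraction on the right of \eqref{eq:ratio} is less than $1$. Thus the Riesz case $a_{i,+}=a_{i,-}$ is covered for all orders.

Let $\Omega$ lie in a box with $n_i$ points in direction $i$. Let $L_i$ be the least power of two with
\[
L_i\ge\max\{n_i,(\rho_i/\sigma)^{1/\alpha_i}\},\qquad\text{and put}\qquad N=L_1\cdots L_d .
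\]
We assume $N\ge2$. Since $(\rho_i/\sigma)^{1/\alpha_i}\le(T/2)^{1/\alpha_i}/h_i$, we have $N=\mathcal O(n_1\cdots n_d)$ for fixed $G$ and $T$. We extend the coefficients to a box with sides $L_i$ by copying their values at one point of $\Omega$, and then to $\Z^d$ by periodicity. From now on, periodic means with these periods.

\begin{definition}
A periodic function $\mu:\Z^d\to(0,\infty)$ is an \emph{admissible weight} for the shift $\sigma$ if
\begin{equation}\label{eq:adm}
\big(\tfrac32\sigma+A^T\big)\mu\ge0 .
\end{equation}
\end{definition}

One matrix-vector product checks this condition. The invariant measure of the periodic Markov chain with generator $-A$ satisfies it for every $\sigma$. We fix an admissible weight. Throughout, $c$ and $C$ are positive constants that depend only on $d$, the orders and $\Lambda$. In particular, they do not depend on $h_i$, $\Delta t$, $\Omega$ or $\mu$.

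Computing $\mu$ will involve periodic systems, so we treat two cases together.
\begin{itemize}
\item In the \emph{Dirichlet case}, $\mathcal X$ is the space of real functions vanishing outside $\Omega$, and $\M$ is given by \eqref{eq:sys}.
\item In the \emph{periodic case}, $\mathcal X$ is the space of real periodic functions and $\M=\sigma+A$. In norms, inner products and energies, the sums over points or cells then run over one period.
\end{itemize}
Write $\langle u,v\rangle_\mu=\sum_x\mu uv$ and $\fa(u,v)=\langle(\sigma+A)u,v\rangle_\mu$. The identity $2r(r-s)=(r-s)^2+r^2-s^2$ and \eqref{eq:adm} give, for $u\in\mathcal X$,
\begin{equation}\label{eq:energy}
\fa(u,u)=\E(u)+\sum_x\big(\sigma\mu+\tfrac12A^T\mu\big)u^2\ \ge\ \E(u)+\tfrac\sigma4\|u\|_\mu^2,
\end{equation}
where
\[
\E(u)=\frac12\sum_x\mu(x)\sum_i\rho_i\sum_{j\ne0}K_i(x,j)\big(u(x+je_i)-u(x)\big)^2 .
\]

\section{Analysis of the weight}\label{sec:weight}

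We first show that $\mu$ is doubling. We then show that it is not small on most of any cell. The two facts together give a Poincar\'e inequality for $\E$.

\subsection{Grid hierarchy and doubling property}

Let $J\ge0$ be the least integer with $2^J\sigma\ge\max_i\rho_i$. For $0\le l\le J$, put $\omega_l=2^{J-l}\sigma$, and let $H_{l,i}$ be the largest power of two not exceeding $\max\{1,(\rho_i/\omega_l)^{1/\alpha_i}\}$. Direction $i$ is \emph{active} at level $l$ if $\rho_i\ge\omega_l$. Then $H_{0,i}=1$, the ratio $H_{l+1,i}/H_{l,i}$ is $1$ or $2$, and $H_{J,i}$ divides $L_i$. Moreover,
\begin{equation}\label{eq:scale}
\rho_iH_{l,i}^{-\alpha_i}\le4\omega_l\ \text{ for all }i,\qquad \rho_iH_{l,i}^{-\alpha_i}\ge\omega_l\ \text{ for active }i .
\end{equation}
An inactive direction has $H_{l,i}=1$. If $H_{l+1,i}\ge2$, then $i$ is active at level $l$. The hierarchy is thus a semi-coarsening adapted to the orders and mesh sizes.

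The \emph{cells} of level $l$ are the boxes $Q=\prod_i\{k_iH_{l,i},\dots,(k_i+1)H_{l,i}-1\}$ with $k\in\Z^d$. They form a partition $\D_l$ of $\Z^d$, and the cells of level $0$ are single points. For odd $r$, let $rQ$ be the concentric box obtained by enlarging $Q$ by the factor $r$ \emph{in the active directions only}. The parent of a cell $q$ lies in $3q$. We write $\mu(E)=\sum_{x\in E}\mu(x)$ and $\bar\mu_Q=\mu(Q)/|Q|$.

Define discrete quadratic splines by
\[
\sum_t\varphi_H(t)z^t=H^{-2}z^{1-H}(1+z+\dots+z^{H-1})^3 .
\]
Then $\varphi_H\ge0$ is supported in $[1-H,2H-2]$ and has sum $H$. Its translates by multiples of $H$ sum to $1$. Multiplying the generating function by $1-z$ and by $(1-z)^2$ shows that the first and second differences satisfy $|\nabla\varphi_H|\le1/H$ and $|\nabla^2\varphi_H|\le2/H^2$. Also
\[
\varphi_{2H}(t)=\tfrac14\big(\varphi_H(t+H)+3\varphi_H(t)+3\varphi_H(t-H)+\varphi_H(t-2H)\big).
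\]
For the cell $Q$ above, put $\phi_Q(x)=\prod_i\varphi_{H_{l,i}}(x_i-k_iH_{l,i})$. These functions are supported in $3Q$ and sum to $1$ on each level. For $Q\in\D_{l+1}$,
\begin{equation}\label{eq:refine}
\phi_Q=\sum_{q\in\D_l}p_{qQ}\phi_q,\qquad p_{qQ}\ge0,\qquad\sum_{Q\in\D_{l+1}}p_{qQ}=1,\qquad p_{qQ}=0\text{ unless }q\subset3Q .
\end{equation}
The matrix $[p_{qQ}]$ is the usual cell-centred multilinear interpolation.

For $f:\Z\to\mathbb R$, put $A_i^xf(t)=\rho_i\sum_{j\ne0}K_i(x,j)(f(t)-f(t+j))$. Each jump changes one coordinate only, so
\begin{equation}\label{eq:prod}
A\Big(\prod_if_i\Big)(x)=\sum_iA_i^xf_i(x_i)\prod_{p\ne i}f_p(x_p).
\end{equation}

\begin{lem}\label{lem:bump}
Let $H\ge1$, and let $Z$ be an interval of at most $7H$ integers. Let $f\ge0$ be supported in $Z$, with $\sum f\ge H/4$ and $|\nabla^2f|\le32/H^2$. Then, for all $x$,
\[
A_i^xf\le\rho_iH^{-\alpha_i}\big(Cf-c\one_Z\big).
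\]
\end{lem}
\begin{proof}
Outside $Z$ the claim is clear. Let $t\in Z$, $\alpha=\alpha_i$ and $R=\varepsilon H$, where $\varepsilon\le1/16$. We split the sum defining $\rho_i^{-1}A_i^xf(t)$ at $|j|=R$.

The part with $|j|\le R$ is empty if $R<1$. If $R\ge1$, we use
\[
|f(t+j)-f(t)-j\nabla f(t)|\le32j^2/H^2 .
\]
Taking $j=\pm\lfloor R\rfloor$ and using $f\ge0$ gives $|\nabla f(t)|\le C(f(t)/R+R/H^2)$. By H1, the first moment of $K_i(x,\cdot)$ over $|j|\le R$ is minus the first moment over $|j|>R$, so it is at most $CR^{1-\alpha}$ in modulus. The second moment over $|j|\le R$ is at most $CR^{2-\alpha}$. Hence this part is at most $CR^{-\alpha}f(t)+C\varepsilon^{2-\alpha}H^{-\alpha}$.

By H2, the part with $|j|>R$ is at most
\[
CR^{-\alpha}f(t)-\Lambda^{-1}(7H)^{-1-\alpha}\sum_{|j|>R}f(t+j).
\]
The support and the second difference bound give $f\le C$, so the last sum is at least $H/4-CR-f(t)$. Since $\alpha<2$, a small fixed $\varepsilon$ gives the claim.
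\end{proof}

By Lemma~\ref{lem:bump}, \eqref{eq:scale} and \eqref{eq:prod},
\begin{equation}\label{eq:sub}
A\phi_Q\le C\omega_l\phi_Q\qquad(Q\in\D_l).
\end{equation}

\begin{lem}\label{lem:doub}
For every cell $Q$, we have $\mu(3Q)\le C\mu(Q)$.
\end{lem}
\begin{proof}
Let $Q\in\D_l$. For an active direction $i$, put $H=H_{l,i}$ and define two functions. Let $f_i$ be a translate of $\varphi_{\max\{1,H/4\}}$ supported in the $i$-th side of $Q$. Let $\tilde f_i$ be the sum of the five translates of $\varphi_H$ belonging to the $i$-th side of $5Q$. Then $\tilde f_i\le1$ equals $1$ on the side of $3Q$ and is supported in the side of $7Q$. For an inactive direction, let both functions be the indicator of the side of $Q$.

Apply Lemma~\ref{lem:bump} with $Z$ the side of $7Q$, and use \eqref{eq:scale}. This gives
\[
A_i^xf_i\le C\omega_lf_i-c\omega_l\tilde f_i,\qquad A_i^x\tilde f_i\le C\omega_l\tilde f_i .
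\]
In an inactive direction the first inequality follows from the second, because $f_i=\tilde f_i$.

Put $\chi_p=\prod_{i\le p}\tilde f_i\prod_{i>p}f_i$ for $0\le p\le d$. By \eqref{eq:prod},
\[
(\tfrac32\sigma+A)\chi_{p-1}\le C\omega_l\chi_{p-1}-c\omega_l\chi_p .
\]
By \eqref{eq:adm}, the left side has a nonnegative sum against $\mu$. Hence $\sum\mu\chi_p\le C\sum\mu\chi_{p-1}$. Finally, $\chi_0\le\one_Q$ and $\chi_d\ge\one_{3Q}$.
\end{proof}

By iteration, all cells of the same level in $7Q$, and all their children, have weight comparable to $\mu(Q)$. We refer to this as \emph{doubling}.

\subsection{An entropy estimate}

Fix a direction $i$ and write $\nabla_jf(x)=f(x+je_i)-f(x)$. For functions $m>0$ and $\eta$ on $\Z^d$, put
\[
I(j)=\sum_x\nabla_jm\,\nabla_j\log m,\qquad V(j)=\sum_xm\,(\nabla_j\eta)^2,
\]
and
\[
\mathcal I_i(m)=\sum_{j\ne0}|j|^{-1-\alpha_i}I(j),\qquad \mathcal V_i(m,\eta)=\sum_{j\ne0}|j|^{-1-\alpha_i}V(j).
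\]
For a symmetric kernel, the next lemma is the Cauchy--Schwarz inequality. The zero mean in H1 extends it to one-sided derivatives.

\begin{lem}\label{lem:comm}
Let $m\ge b>0$, where $b$ is a constant, and let $m-b$ and $\eta$ belong to $\ell^1(\Z^d)$. Then
\[
\Big|\sum_x\eta\,T_{i,\pm}m\Big|\le C\,\mathcal V_i(m,\eta)^{1/2}\,\mathcal I_i(m)^{1/2}.
\]
\end{lem}
\begin{proof}
Write $\alpha=\alpha_i$, $\kappa(j)=\kappa_i(\pm j)$ and $F(j)=-\sum_x\eta\nabla_jm$. We must bound $\sum\kappa(j)F(j)$. Since $\nabla_{j+j'}=\nabla_j+\nabla_{j'}+\nabla_j\nabla_{j'}$,
\[
\Xi(j,j'):=F(j+j')-F(j)-F(j')=-\sum_x\nabla_{-j}\eta\,\nabla_{j'}m .
\]
We have $(r-s)^2\le(r+s)(r-s)(\log r-\log s)$ for $r,s>0$. The triangle inequality through the point $x+j'e_i$ gives
\[
\sum_xm(x+j'e_i)\big(\nabla_{-j}\eta(x)\big)^2\le2V(-j')+2V(-j-j').
\]
Therefore
\begin{equation}\label{eq:Xi}
\Xi(j,j')^2\le2\big(V(-j)+V(-j')+V(-j-j')\big)I(j').
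\end{equation}

For $j\ge1$, put $F_0(j)=F(j)-jF(1)$. Then $F_0(1)=0$, and for $j\ge2$,
\begin{equation}\label{eq:split}
|F_0(j)|\le|F_0(\lfloor j/2\rfloor)|+|F_0(\lceil j/2\rceil)|+|\Xi(\lfloor j/2\rfloor,\lceil j/2\rceil)| .
\end{equation}
For $j\ge2$, let $p(j)=\int_{j-1}^{j+1}(1-|t-j|)\,t^{-1-\alpha}dt$, which is comparable to $j^{-1-\alpha}$. The refinement relation of the hat function gives
\[
p(2j-1)+2p(2j)+p(2j+1)=2^{1-\alpha}p(j).
\]
Multiply \eqref{eq:split} by $p(j)$ and sum. The sums converge, because $F$ is bounded and $\alpha>1$. We obtain
\[
(1-2^{1-\alpha})\sum_{j\ge2}p(j)|F_0(j)|\le\sum_{j\ge2}p(j)\,|\Xi(\lfloor j/2\rfloor,\lceil j/2\rceil)|\le C(\mathcal V_i\mathcal I_i)^{1/2},
\]
by \eqref{eq:Xi} and the Cauchy--Schwarz inequality. The same bound holds for $F_0(j)=F(j)-|j|F(-1)$ with $j\le-2$.

By the zero mean in H1,
\[
\sum_{j\ne0}\kappa(j)F(j)=\sum_{|j|\ge2}\kappa(j)F_0(j)+\big(F(1)+F(-1)\big)\sum_{j>0}j\kappa(j).
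\]
Here $F(1)+F(-1)=-\Xi(1,-1)$, which is again bounded by \eqref{eq:Xi}.
\end{proof}

\begin{pro}\label{pro:ent}
For every cell $Q$,
\[
\sum_{x\in Q}\mu(x)\log\big(1+\mu(x)/\bar\mu_Q\big)\le C\mu(Q).
\]
\end{pro}
\begin{proof}
Let $Q\in\D_l$, $\omega=2\omega_l$ and $b=\bar\mu_Q$. Then $(\omega+A^T)\mu\ge0$. All sums and norms in this proof are over $\Z^d$.

\emph{Step 1: localization.} We construct $\nu$ such that
\begin{equation}\label{eq:nu}
0\le\nu\le\mu,\qquad\nu=\mu\text{ on }Q,\qquad g:=(\omega+A^T)\nu\ge0,\qquad\|g\|_1=\omega\|\nu\|_1\le C\omega\mu(Q).
\end{equation}
Let $\Delta$ be the diagonal of $A$, so that $\Delta-A$ has nonnegative entries. Start from $\nu_0=\mu\one_Q$. Put $\nu_{n+1}=\mu$ on $Q$, and $\nu_{n+1}=(\omega+\Delta)^{-1}(\Delta-A^T)\nu_n$ elsewhere. This sequence increases and is bounded by $\mu$. Moreover, $(\omega+A^T)\nu_n\le0$ outside $Q$. Since $A\one=0$, we get
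\[
\omega\|\nu_n\|_1=\sum_x(\omega+A^T)\nu_n\le\sum_{x\in Q}(\omega+\Delta)\mu .
\]
So the limit $\nu$ lies in $\ell^1$. The function $g$ vanishes outside $Q$. On $Q$ we have $g\ge(\omega+A^T)\mu\ge0$, because $\nu\le\mu$ with equality on $Q$. With $\chi_d$ from the proof of Lemma~\ref{lem:doub},
\[
\omega\|\nu\|_1=\sum g=\sum g\chi_d=\sum\nu\,(\omega+A)\chi_d\le C\omega\mu(7Q).
\]
Doubling now gives \eqref{eq:nu}.

\emph{Step 2: smoothing.} Let $S$ be the symmetric convolution operator
\[
(Su)(x)=\sum_i\rho_i\sum_{j\ne0}|j|^{-1-\alpha_i}\big(u(x)-u(x+je_i)\big).
\]
The operator $e^{-tS}$ is convolution with a product of one-dimensional probability kernels. Since $\sum_j|j|^{-1-\alpha_i}(1-\cos j\vartheta)\ge c|\vartheta|^{\alpha_i}$ on $[-\pi,\pi]$, Fourier inversion bounds the $i$-th kernel by $C\min\{1,(\rho_it)^{-1/\alpha_i}\}$. For $t\le1/\omega$, this is at most $C(\omega t)^{-1}/H_{l,i}$. Hence $m=m_t:=b+e^{-tS}\nu$ satisfies
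\begin{equation}\label{eq:sup}
1\le m/b\le1+C(\omega t)^{-d}\qquad(0<t\le1/\omega).
\end{equation}
Put $\bar a_{i,\pm}=a_{i,\pm}(0)$, and define smoothed coefficients by
\[
a^t_{i,\pm}=\frac{b\,\bar a_{i,\pm}+e^{-tS}(a_{i,\pm}\nu)}{m}=\bar a_{i,\pm}+\eta_{i,\pm},\qquad\text{so that}\qquad m\,\eta_{i,\pm}=e^{-tS}\big((a_{i,\pm}-\bar a_{i,\pm})\nu\big).
\]
At each point, the pair $(a^t_{i,+},a^t_{i,-})$ is a convex combination of values of $(a_{i,+},a_{i,-})$. It therefore satisfies H2. Let $A_t$ and $K_i^t$ be the corresponding operator and rates. The operators $T_{i,\pm}^T$ commute with $S$ and annihilate constants. Hence
\begin{equation}\label{eq:smooth}
A_t^Tm=e^{-tS}A^T\nu\le e^{-tS}g .
\end{equation}

\emph{Step 3: two monotone quantities.} Put
\[
\mathcal H(t)=\sum_xm\log(m/b),\qquad\mathcal U(t)=\sum_{i,\pm}\sum_xm\,\eta_{i,\pm}^2 .
\]
Both are finite and nonnegative, and $\mathcal U(0)\le C\|\nu\|_1$. Since $S$ is symmetric,
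\[
-\mathcal H'=\tfrac12\mathcal I,\qquad\text{where}\quad\mathcal I:=\sum_p\rho_p\mathcal I_p(m).
\]
For $\eta=\eta_{i,\pm}$, both $m$ and $m\eta$ solve $\partial_tv=-Sv$. Thus
\[
\frac d{dt}\sum m\eta^2=\sum\big(\eta^2Sm-2\eta S(m\eta)\big)=\sum m\big(S(\eta^2)-2\eta S\eta\big)=-\sum_p\rho_p\mathcal V_p(m,\eta).
\]
Consequently $-\mathcal U'=\mathcal V:=\sum_{i,\pm}\sum_p\rho_p\mathcal V_p(m,\eta_{i,\pm})$.

\emph{Step 4: the equation bounds $\mathcal I$ by $\mathcal V$.} Sum \eqref{eq:smooth} against $\log(m/b)\ge0$. With $\Phi(r,s)=r\log(r/s)-r+s\ge0$, this gives
\[
\sum_{x,i,j}\rho_iK_i^t(x,j)\,\Phi\big(m(x),m(x+je_i)\big)+\sum_xA_tm\ \le\ \|g\|_1\|\log(m/b)\|_\infty .
\]
We have $\Phi(r,s)+\Phi(s,r)=(r-s)(\log r-\log s)$. So by H2 the first sum is at least $\mathcal I/(2\Lambda)$. Since $\sum_xT_{i,\pm}m=0$, Lemma~\ref{lem:comm} gives
\[
\Big|\sum_xA_tm\Big|=\Big|\sum_{i,\pm}\rho_i\sum_x\eta_{i,\pm}T_{i,\pm}m\Big|\le C(\mathcal V\mathcal I)^{1/2}.
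\]
Hence $\mathcal I\le C\mathcal V+C\|g\|_1\|\log(m/b)\|_\infty$.

Integrate over $0<t<1/\omega$, and use \eqref{eq:nu} and \eqref{eq:sup}. We obtain
\[
\mathcal H(0)\le\mathcal H(1/\omega)+C\,\mathcal U(0)+C\|\nu\|_1\int_0^1\log(1+Cs^{-d})\,ds .
\]
At $t=1/\omega$ we have $m\le Cb$, so $m\log(m/b)\le C(m-b)$ and $\mathcal H(1/\omega)\le C\|\nu\|_1$. Thus $\mathcal H(0)\le C\mu(Q)$. Since $\nu=\mu$ on $Q$, the sum in the statement is at most $\mathcal H(0)$.
\end{proof}

The next step is the classical stopping argument for Muckenhoupt weights \cite{CF}.

\begin{cor}\label{cor:Ainf}
For every $\varepsilon>0$ there is $c_\varepsilon>0$, depending only on $\varepsilon$, $d$, the orders and $\Lambda$, such that for every cell $Q$,
\[
|\{x\in Q:\mu(x)<c_\varepsilon\bar\mu_Q\}|\le\varepsilon|Q| .
\]
\end{cor}
\begin{proof}
For $E\subset Q$ and $\lambda>0$, Proposition~\ref{pro:ent} gives
\[
\mu(E)\le\lambda\bar\mu_Q|E|+C\mu(Q)/\log(1+\lambda).
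\]
Fix $\lambda\ge1$ so that the last term is at most $\mu(Q)/4$. Then $\mu(E)\ge\mu(Q)/2$ implies $|E|\ge|Q|/(4\lambda)$.

Select the maximal descendants $q$ of $Q$ with $\bar\mu_q<\bar\mu_Q/2$. Their union has weight at most $\mu(Q)/2$, so it contains at most $(1-\frac1{4\lambda})|Q|$ points. Outside this union, $\mu\ge\bar\mu_Q/2$. By maximality and doubling, each selected cell has $\bar\mu_q\ge c_1\bar\mu_Q$, with a constant $c_1\le1/2$. Repeat the selection inside the selected cells. After $n$ generations, $\mu\ge c_1^n\bar\mu_Q$ outside a set of at most $(1-\frac1{4\lambda})^n|Q|$ points.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

For $u\in\mathcal X$ and $0\le l\le J$, define
\[
o_Q(u)=\min_{s\in\mathbb R}\sum_{x\in5Q}\mu(x)(u(x)-s)^2,\qquad\Theta_l(u)=\omega_l\sum_{Q\in\D_l}o_Q(u).
\]
Put also $\Theta_{J+1}(u)=\sigma\|u\|_\mu^2$. Each $\Theta_l^{1/2}$ is a seminorm.

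\begin{pro}\label{pro:poin}
For every $u\in\mathcal X$, we have $\sum_{l=1}^{J+1}\Theta_l(u)\le C\,\fa(u,u)$.
\end{pro}
\begin{proof}
By \eqref{eq:energy}, it suffices to prove $\sum_{l=1}^J\Theta_l(u)\le C\E(u)$. For each cell $Q$, let $u_Q$ be a median of $u$ on $Q$ for the counting measure.

Fix $Q\in\D_l$ with $l\ge1$. Let $Q'$ be a child of $Q$, or a cell of level $l$ in $5Q$. Choose $x$ and $y$ independently and uniformly in $5Q$. By the definition of medians,
\[
|u(x)-u(y)|\ge|u_Q-u_{Q'}|
\]
with probability at least $p_0=10^{-2d}/4$. Join $x$ to $y$ through the points $z^i=(y_1,\dots,y_i,x_{i+1},\dots,x_d)$, $0\le i\le d$. Each $z^i$ is uniform in $5Q$. By Corollary~\ref{cor:Ainf} and doubling, there is a constant $\varepsilon>0$ such that, with probability at least $1-p_0/2$, the following hold for all $i$:
\[
\mu(z^{i-1})\ge\varepsilon\bar\mu_Q,\qquad\text{and either}\quad y_i=x_i\quad\text{or}\quad|y_i-x_i|\ge\varepsilon H_{l,i}.
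\]
On the intersection of the two events,
\[
\varepsilon\bar\mu_Q(u_Q-u_{Q'})^2\le d\sum_i\mu(z^{i-1})\big(u(z^i)-u(z^{i-1})\big)^2\one_{\{|y_i-x_i|\ge\varepsilon H_{l,i}\}} .
\]
Only active directions contribute. For these, $y_i$ is independent of $z^{i-1}$ and uniform on $5H_{l,i}$ values. Also, H2 and \eqref{eq:scale} give $\omega_l/H_{l,i}\le C\rho_iK_i(z,j)$ for $0<|j|\le5H_{l,i}$. Taking expectations, we find
\begin{equation}\label{eq:med}
\omega_l\mu(Q)(u_Q-u_{Q'})^2\le C\E_Q,
\end{equation}
where
\[
\E_Q=\sum_{i\text{ active}}\ \sum_{z\in5Q}\ \sum_{\varepsilon H_{l,i}\le|j|\le5H_{l,i}}\mu(z)\rho_iK_i(z,j)\big(u(z+je_i)-u(z)\big)^2 .
\]
Put $\E_l=\sum_{Q\in\D_l}\E_Q$. Once direction $i$ is active, $H_{l,i}$ is comparable to $(\rho_i/\omega_l)^{1/\alpha_i}$, which grows geometrically in $l$. So each triple $(z,i,j)$ is counted a bounded number of times, and $\sum_l\E_l\le C\E(u)$.

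Let $U_l$ be equal to $u_Q$ on each $Q\in\D_l$, so that $U_0=u$. Applying \eqref{eq:med} to children gives $\omega_k\|U_k-U_{k-1}\|_\mu^2\le C\E_k$. Therefore
\[
\omega_l^{1/2}\|u-U_l\|_\mu\le C\sum_{k=1}^l2^{(k-l)/2}\E_k^{1/2}.
\]
Take $s=u_Q$ in $o_Q(u)$, and apply \eqref{eq:med} to the cells in $5Q$. By doubling,
\[
\Theta_l(u)\le C\omega_l\|u-U_l\|_\mu^2+C\E_l .
\]
Summing over $l$ and using Young's convolution inequality completes the proof.
\end{proof}

\section{Multigrid methods}\label{sec:mg}

Call a cell $Q$ \emph{interior} if $\phi_Q$ is supported in $\Omega$. In the periodic case all cells are interior, and arrays indexed by cells are periodic. For an array $\xi$ on the interior cells of level $l$, and for $r\in\mathcal X$, put
\[
P_l\xi=\sum_Q\xi_Q\phi_Q,\qquad[\xi]_l^2=\omega_l\sum_Q\mu(Q)\xi_Q^2,\qquad(R_lr)_Q=\frac{\sum_{x\in\Z^d}\mu(x)r(x)\phi_Q(x)}{\omega_l\,\mu(Q)} .
\]
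Then $R_l$ is the adjoint of $P_l$, in the sense that $[R_lr,\xi]_l=\langle r,P_l\xi\rangle_\mu$. The preconditioner is
\begin{equation}\label{eq:B}
\B=\sum_{l=0}^JP_lR_l=\sum_{l=0}^JP_lD_l^{-1}P_l^TW,\qquad W={\rm diag}(\mu),\quad D_l={\rm diag}\big(\omega_l\mu(Q)\big).
\end{equation}
By \eqref{eq:refine}, $\B$ is applied with one sweep of restrictions and one sweep of interpolations. In the direction with the largest $\rho_i$, the size $H_{l,i}$ grows geometrically. So there are $\mathcal O(N)$ interior cells in all, counted per period, and applying $\B$ costs $\mathcal O(N)$ operations.

For $0<\delta\le1/2$, put $\gamma_l=2^{-\delta l}$. We measure errors and residuals in the Hilbert norms
\[
\|u\|_\delta^2=\min\Big\{\sum_l\gamma_l[\xi_l]_l^2:\ u=\sum_lP_l\xi_l\Big\},\qquad|r|_\delta^2=\sum_l\gamma_l[R_lr]_l^2 .
\]
The parameter $\delta$ does not appear in $\B$. It gives the fine levels slightly more weight than the energy does.

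\subsection{Convergence analysis}

We need three lemmas. The first is asymmetric: it gives decay only when the trial function is coarser than the test function.

\begin{lem}\label{lem:cs}
For all levels $k$ and $l$, we have $\|P_l\xi\|_\mu^2\le C\omega_l^{-1}[\xi]_l^2$ and
\[
|\fa(P_l\xi,P_k\xi')|\le C\min\{1,2^{(k-l)/2}\}\,[\xi]_l[\xi']_k .
\]
\end{lem}
\begin{proof}
The first bound follows from Jensen's inequality and doubling.

For $Q\in\D_l$, let $\psi_Q=(\frac32\sigma+A)\phi_Q$. By \eqref{eq:sub}, its positive part is at most $C\omega_l\phi_Q$. The partition of unity gives $\sum_Q\psi_Q(x)\ge0$, and \eqref{eq:adm} gives $\sum_x\mu\psi_Q\ge0$. In both sums the negative parts are thus dominated by the positive parts. Hence
\[
\sum_{Q\in\D_l}|\psi_Q(x)|\le C\omega_l,\qquad\sum_{x\in\Z^d}\mu(x)|\psi_Q(x)|\le C\omega_l\mu(Q).
\]
The Cauchy--Schwarz inequality yields $\|\sum_Q\xi_Q\psi_Q\|_\mu^2\le C\omega_l[\xi]_l^2$. Since $\sigma\le\omega_l$, the same bound holds for $\|(\sigma+A)P_l\xi\|_\mu^2$. So, for all $k$ and $l$,
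\begin{equation}\label{eq:oneway}
|\fa(P_l\xi,P_k\xi')|\le C(\omega_l/\omega_k)^{1/2}[\xi]_l[\xi']_k=C2^{(k-l)/2}[\xi]_l[\xi']_k .
\end{equation}
It remains to treat $k>l$. Put $u=P_l\xi$ and $v=P_k\xi'$. The symmetric part of $\fa$ is positive, so
\[
|\fa(u,v)|\le2\,\fa(u,u)^{1/2}\fa(v,v)^{1/2}+|\fa(v,u)| .
\]
By \eqref{eq:oneway}, both terms are at most $C[\xi]_l[\xi']_k$.
\end{proof}

\begin{lem}\label{lem:jack}
For every $u\in\mathcal X$, we have $\|u\|_\delta^2\le C\sum_{l=0}^J\gamma_l\Theta_{l+1}(u)$.
\end{lem}
\begin{proof}
Let $\hat u_Q$ be the $\mu$-average of $u$ on $Q$. Let $\Pi_lu=\sum\hat u_Q\phi_Q$, summed over the interior cells of level $l$, and let $\Pi_{J+1}u=0$. Then $\Pi_0u=u$. If $Q$ is interior and $p_{qQ}>0$, then $q$ is interior. Hence $\Pi_lu-\Pi_{l+1}u=P_l\xi_l$, where for $l<J$
\[
(\xi_l)_q=\sum_{Q\in\D_{l+1}}p_{qQ}(\hat u_q-\hat u_Q)+\sum_{Q\text{ not interior}}p_{qQ}\hat u_Q .
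\]
If $p_{qQ}>0$, then Jensen's inequality and doubling give $\mu(q)(\hat u_q-\hat u_Q)^2\le Co_Q(u)$.

If $Q$ is not interior, then $3Q$ contains a point $z\notin\Omega$. By convexity, a hyperplane separates $z$ strictly from $\Omega$. So some closed orthant with vertex $z$ misses $\Omega$. Start from the cell of level $l+1$ containing $z$, and move one cell into this orthant in every active direction. We reach a cell in $5Q$ on which $u=0$. Comparing averages as before gives $\mu(Q)\hat u_Q^2\le Co_Q(u)$.

Therefore $[\xi_l]_l^2\le C\Theta_{l+1}(u)$ for $l<J$. Finally, $[\xi_J]_J^2\le\sigma\|u\|_\mu^2=\Theta_{J+1}(u)$.
\end{proof}

Put $\bar\alpha=\max_i\alpha_i$ and $\theta=2^{1/2-1/\bar\alpha}$. Then $2^{-1/2}<\theta<1$.

\begin{lem}\label{lem:bern}
For $k\le l\le J$, we have $\Theta_k(P_l\xi)\le C\theta^{2(l-k)}[\xi]_l^2$.
\end{lem}
\begin{proof}
Let $q\in\D_k$ and $q\subset Q\in\D_l$. Then $5q\subset5Q$, and on $5Q$ only the coefficients $\xi_{Q'}$ with $Q'\subset7Q$ matter. If $i$ is active at level $k$, then $H_{k,i}/H_{l,i}\le C2^{-(l-k)/\bar\alpha}$. Since $|\nabla\varphi_H|\le1/H$, the oscillation of $P_l\xi$ on $5q$ is at most
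\[
C2^{-(l-k)/\bar\alpha}\max_{Q'\subset7Q}|\xi_{Q'}| .
\]
Square this bound, multiply by $\omega_k\mu(5q)=2^{l-k}\omega_l\mu(5q)$, and sum over $q$ using doubling.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Assume H1 and H2. There are positive constants $\delta_0$, $c$ and $C$, depending only on $d$, $\alpha_1,\dots,\alpha_d$ and $\Lambda$, with the following property. For every admissible weight, every $0<\delta\le\delta_0$ and every $u\in\mathcal X$,
\[
(\B\M u,u)_\delta\ge c\|u\|_\delta^2,\qquad\|\B\M u\|_\delta\le|\M u|_\delta\le C\delta^{-1}\|u\|_\delta .
\]
This holds in both the Dirichlet and the periodic case.
\end{theorem}
\begin{proof}
Let $u=\sum P_l\xi_l$ be the decomposition that attains $\|u\|_\delta$.

\emph{Upper bound.} The decomposition $\B r=\sum P_lR_lr$ shows that $\|\B r\|_\delta\le|r|_\delta$. By Lemma~\ref{lem:cs} and adjointness, since $\delta\le1/2$,
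\begin{equation}\label{eq:block}
\gamma_k^{1/2}[R_k\M P_l\xi]_k\le C\,2^{-\delta|k-l|/2}\,\gamma_l^{1/2}[\xi]_l
\end{equation}
for every array $\xi$. Young's inequality then gives $|\M u|_\delta\le C\delta^{-1}\|u\|_\delta$.

\emph{Lower bound.} The minimizing decomposition is orthogonal to all decompositions of zero. So $(v,u)_\delta=\sum_l\gamma_l[\xi_l',\xi_l]_l$ for any decomposition $v=\sum P_l\xi'_l$. Taking $\xi'_l=R_l\M u$, we obtain
\begin{equation}\label{eq:abel}
(\B\M u,u)_\delta=\fa\Big(u,\sum_l\gamma_lP_l\xi_l\Big)=\sum_{n=0}^J\beta_n\,\fa(u,v_n).
\end{equation}
Here $v_n=\sum_{l\le n}P_l\xi_l$, while $\beta_n=\gamma_n-\gamma_{n+1}$ for $n<J$ and $\beta_J=\gamma_J$.

Let $n<J$. Put $z_n=u-v_n$ and $Y_n=\sum_l\theta^{|l-n|}[\xi_l]_l^2$. The function $z_n$ involves only levels coarser than those in $v_n$. Hence Lemma~\ref{lem:cs} gives
\[
|\fa(z_n,v_n)|\le C\sum_{k\le n<l}\theta^{l-k}[\xi_k]_k[\xi_l]_l\le CY_n ,
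\]
and Lemma~\ref{lem:bern} gives
\[
\sum_{k\le n}\Theta_{k+1}(z_n)\le C\sum_{k\le n}\Big(\sum_{l>n}\theta^{l-k}[\xi_l]_l\Big)^2\le CY_n .
\]
Apply Proposition~\ref{pro:poin} to $v_n$, and use $\Theta_{k+1}(u)\le2\Theta_{k+1}(v_n)+2\Theta_{k+1}(z_n)$. This gives
\[
\fa(u,v_n)=\fa(v_n,v_n)+\fa(z_n,v_n)\ge c\sum_{k\le n}\Theta_{k+1}(u)-CY_n .
\]
For $n=J$ we have $v_J=u$, and the same bound holds without the term $Y_n$.

Insert these bounds in \eqref{eq:abel}. We have $\sum_{n\ge k}\beta_n=\gamma_k$, and $\beta_n\le\delta\gamma_n$ for $n<J$. If $2^\delta\le\theta^{-1/2}$, then also $\sum_n\gamma_n\theta^{|l-n|}\le C\gamma_l$. Therefore
\[
(\B\M u,u)_\delta\ge c\sum_k\gamma_k\Theta_{k+1}(u)-C\delta\sum_l\gamma_l[\xi_l]_l^2\ge(c'-C\delta)\|u\|_\delta^2 ,
\]
where the last step is Lemma~\ref{lem:jack}. The constants $c'$ and $C$ do not depend on $\delta$, so it remains to choose $\delta_0$ small.
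\end{proof}

From now on we fix $\delta=\delta_0$. Any smaller fixed value works as well, with other constants.

\begin{cor}\label{cor:gmres}
There are constants $\tau_1>0$ and $\zeta<1$, depending only on $d$, the orders and $\Lambda$, such that:
\begin{enumerate}
\item[(i)] every eigenvalue $z$ of $\B\M$ satisfies ${\rm Re}\,z\ge c$ and $|z|\le C$;
\item[(ii)] $\|{\rm Id}-\tau_1\B\M\|_\delta\le\zeta$;
\item[(iii)] GMRES for \eqref{eq:sys}, with right preconditioner $\B$ and the inner product of $|\cdot|_\delta$, satisfies $|r_k|_\delta\le C\zeta^k|r_0|_\delta$.
\end{enumerate}
\end{cor}
\begin{proof}
Item (i) follows from Theorem~\ref{th:main} by complexification. The theorem also gives
\begin{equation}\label{eq:rich}
\|{\rm Id}-\tau\B\M\|_\delta^2\le1-2c\tau+C\tau^2 ,
\end{equation}
which proves (ii), and it shows that $|\M u|_\delta$ is comparable to $\|u\|_\delta$. Write $r_0=\M u$. The residual of GMRES is no larger than $({\rm Id}-\tau_1\M\B)^kr_0=\M({\rm Id}-\tau_1\B\M)^ku$. This proves (iii).
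\end{proof}

The inner product in (iii) costs $\mathcal O(N)$ operations.

\subsection{V-cycle}

Consider the V-cycle with coarse matrices $P_l^TW\M P_l$ and with one pre-smoothing and one post-smoothing step $\tau D_l^{-1}$ on every level, including the coarsest. On the finest grid it reads as follows.
\begin{center}
\begin{tabular}{l}
\hline
\textbf{V-cycle}$(\tau)$\\
\hline
for $l=0,1,\dots,J$ and then for $l=J,J-1,\dots,0$:\\
\qquad$u\leftarrow u+\tau P_lR_l(\mathbf b-\M u)$\\
\hline
\end{tabular}
\end{center}
In this form it needs no coarse matrices and uses $2J+2$ products with $\M$.

\begin{theorem}\label{th:V}
There is $\tau_0>0$, depending only on $d$, the orders and $\Lambda$, such that for $0<\tau\le\tau_0$ the V-cycle reduces the norm $\|\cdot\|_\delta$ of the error by a factor at most $1-c\tau$.
\end{theorem}
\begin{proof}
Take $\mathbf b=0$. Let $l_p$ be the level used in step $p$, and let $u_p$ be the iterate after that step. Put
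\[
y_p=R_{l_p}\M u_{p-1},\qquad y_p^0=R_{l_p}\M u_0,\qquad\|y\|_*^2=\sum_p\gamma_{l_p}[y_p]_{l_p}^2 .
\]
Then
\[
y_p-y_p^0=-\tau\sum_{p'<p}R_{l_p}\M P_{l_{p'}}y_{p'} .
\]
Each level is visited twice, so \eqref{eq:block} and Schur's test give $\|y-y^0\|_*\le C\tau\|y\|_*$. Also $\|y^0\|_*=\sqrt2\,|\M u_0|_\delta\le C\|u_0\|_\delta$. For small $\tau$ it follows that $\|y-y^0\|_*\le C\tau\|u_0\|_\delta$. The final iterate is
\[
({\rm Id}-2\tau\B\M)u_0-\tau\sum_pP_{l_p}(y_p-y_p^0).
\]
The second term has norm at most $\sqrt2\,\tau\|y-y^0\|_*\le C\tau^2\|u_0\|_\delta$. Now apply \eqref{eq:rich} to the first term.
\end{proof}

\subsection{Setup phase and computational cost}

Level $0$ and the first bound of Lemma~\ref{lem:cs} give
\begin{equation}\label{eq:equiv}
c\sigma2^{-J}\|u\|_\mu^2\le\|u\|_\delta^2\le\sigma2^J\|u\|_\mu^2,\qquad\sigma^{-1}2^{-J}\|r\|_\mu^2\le|r|_\delta^2\le C\sigma^{-1}\|r\|_\mu^2 .
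\end{equation}
Moreover $2^J\le2N^2$, because $\rho_i/\sigma\le L_i^2$. Suppose that $\max\mu/\min\mu$ is polynomial in $N$. Then both norms are equivalent, up to scaling, to the Euclidean norm, with a distortion polynomial in $N$.

\begin{theorem}\label{th:setup}
For the schemes of Proposition~\ref{pro:H}, an admissible weight with $\max\mu/\min\mu\le CN^3$ can be computed deterministically in $\mathcal O(N\log^3N)$ arithmetic operations. With this weight, GMRES in the Euclidean inner product, with right preconditioner $\B$, reduces the Euclidean residual of \eqref{eq:sys} by a factor $\varepsilon$ in $\mathcal O(\log(N/\varepsilon))$ iterations.
\end{theorem}
\begin{proof}
Put $s_n=(3/2)^n\sigma$. For decreasing $n$, we compute periodic functions $\mu_n$ such that
\begin{equation}\label{eq:stage}
\tfrac12s_n\le(s_n+A^T)\mu_n\le\tfrac32s_n .
\end{equation}
On periodic functions, $s_n+A^T$ has nonpositive off-diagonal entries and column sums $s_n$. It therefore has a nonnegative inverse, and $\mu_n\ge0$. Keeping only the diagonal term in \eqref{eq:stage} gives
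\[
\mu_n\ge\frac{s_n/2}{s_n+C\max_i\rho_i}\ge cN^{-2}.
\]
Summing \eqref{eq:stage} over a period gives $\mu_n\le3N/2$. Since $s_n=\frac32s_{n-1}$, the weight $\mu_n$ is admissible for the shift $s_{n-1}$.

We have $\|A^T\one\|_\infty\le C\max_i\rho_i$. So $\mu_n=\one$ satisfies \eqref{eq:stage} for some $n\ge1$ with $n=\mathcal O(\log N)$. Given $\mu_n$ with $n\ge2$, let $\M$ and $\B$ be the periodic matrix and preconditioner for the shift $s_{n-1}$ and the weight $\mu_n$. The same periods can be used, since $s_{n-1}\ge\sigma$. Solve
\[
\M^Tv=s_{n-1}\one
\]
by Euclidean GMRES from $v=0$, with right preconditioner $\B^T$. By Corollary~\ref{cor:gmres}(ii) and \eqref{eq:equiv},
\[
\|({\rm Id}-\tau_1\M^T\B^T)^k\|_2=\|({\rm Id}-\tau_1\B\M)^k\|_2\le N^C\zeta^k .
\]
After $\mathcal O(\log N)$ iterations, the residual is at most $s_{n-1}/2$ in every entry. We take this iterate as $\mu_{n-1}$. The last weight, $\mu_1$, is admissible for $\sigma$.

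On periodic functions, the operators $T_{i,\pm}$ are circulant, and their eigenvalues are samples of the explicit symbol. A product with $\M^T$ thus costs $\mathcal O(N\log N)$ operations. Each of the $\mathcal O(\log N)$ stages costs $\mathcal O(N\log^2N)$ operations, including orthogonalization. The last assertion follows from the proof of Corollary~\ref{cor:gmres}(iii) and \eqref{eq:equiv}.
\end{proof}

The setup needs no knowledge of the constants in Theorem~\ref{th:main}. It is done once if the coefficients do not depend on time, and at each time step otherwise. After it, Corollary~\ref{cor:gmres}(ii) solves \eqref{eq:sys} to relative accuracy $\varepsilon$ in $\|\cdot\|_\delta$ with $\mathcal O(N\log N\log(1/\varepsilon))$ operations.

\section{Examples}\label{sec:ex}

The following examples illustrate the assumptions. They are analytical; no numerical experiments are reported.

\subsection{Example 1}
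The first test problem of \cite{MDDM} has $d=2$, orders $1.8$ and $1.6$, and four different nonseparable or separable positive coefficient functions on a square. Both orders exceed $\alpha_*$, so all the results above apply. The ratio $\rho_2/\rho_1$ tends to zero under refinement, and this does not affect the constants. The conclusions persist if each coefficient is multiplied, at each grid point, by an arbitrary factor from a fixed interval $[\lambda^{-1},\lambda]$. The other two test problems of \cite{MDDM} have coefficients that vanish on the boundary, and H2 does not hold uniformly for them.

\subsection{Example 2}
For special coefficients the setup phase is unnecessary. If $a_{i,\pm}(x)=s(x)\bar a_{i,\pm}$ with constants $\bar a_{i,\pm}$, then $\mu=1/s$ satisfies $A^T\mu=0$. On a box, if $a_{i,+}=a_{i,-}=s_i(x_i)$, we can extend each $s_i$ periodically and take $\mu=\prod_is_i(x_i)^{-1}$. Indeed, $s_i\mu$ is then independent of $x_i$.

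\subsection{Example 3}
A condition such as \eqref{eq:ratio} cannot simply be dropped. Take $d=1$ and $1<\alpha<\sqrt5-1$. Let $p$ and $p+1$ lie in $\Omega$. Put $a_-(p)=a_+(p+1)=1$, and let all other coefficient values be $\varepsilon$. For $\varepsilon=0$, the nonzero eigenvalues of $\rho_1^{-1}A$ on $\Omega$ are those of
\[
-\begin{pmatrix}w_1&w_2\\ w_2&w_1\end{pmatrix}.
\]
One of them is
\[
w_2-w_1=\tfrac14(\alpha+1)(\alpha^2+2\alpha-4)<0 .
\]
This eigenvalue is simple, so it stays real and negative for small $\varepsilon>0$. Hence, with strictly positive coefficients, the CN-WSGD matrix is singular for a suitable time step.

\section{Conclusions}\label{Conclusions}\label{sec:concl}

For monotone and uniformly elliptic space-FDE schemes, optimal multigrid does not require regular coefficients. In every dimension, the dependence of the preconditioner on the coefficients reduces to one positive vector. That vector can be computed in nearly linear time by the same method.

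Several questions remain. The constants $\delta_0$, $\tau_0$ and $\zeta$ are not evaluated here, so the practical iteration counts require experiments. Our bounds deteriorate as an order tends to $1$ or $2$, and as $\Lambda$ grows. Coefficients that vanish, and WSGD schemes that are not monotone, are not covered. Finally, we have not analysed the V-cycle with rediscretized coarse matrices.

\end{document}
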